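\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent #1\par\nopagebreak\smallskip}
\title{A Classification of Edge-Transitive Embeddings\\ of Complete Multipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Write $K_{m[n]}$ for the complete multipartite graph with $m$ parts of size $n$, where $m\ge3$ and $n\ge2$. Its orientably-regular embeddings were classified by Du and Zhang, and its flag-regular embeddings by Kwon. We classify and count all its edge-transitive embeddings in closed surfaces, orientable or not. They exist precisely when $m=3$, or $m$ is a prime and $n$ is a power of $m$, or $m=n=4$, or $m=4$ and $n=2k$ with every prime divisor of $k$ congruent to $1$ modulo $3$.
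\end{abstract}

\section{Introduction}

A \emph{map} is a 2-cell embedding of a connected graph in a closed surface. It is \emph{flag-regular}, \emph{arc-transitive} or \emph{edge-transitive} if its automorphism group is transitive on flags, arcs or edges. It is \emph{orientably-regular} if the surface is orientable and the orientation-preserving automorphisms are transitive on arcs. Edge-transitivity is the weakest of these conditions. Graver and Watkins \cite{GW} and Wilson \cite{Wil} divided the edge-transitive maps into fourteen classes. The flag-regular maps form one class and the chiral orientably-regular maps another.

For complete graphs, the orientably-regular embeddings are due to Biggs, James and Jones \cite{Big,JJ}. James \cite{Jam} found the orientable edge-transitive embeddings (see also \cite{YL}), and Jones \cite{Jon2} completed the list on all surfaces. For $K_{2[n]}$, the orientably-regular and the nonorientable flag-regular embeddings are given in \cite{Jon1,KK}; the edge-transitive ones are still being studied, see \cite{Hu}. For $m\ge3$ and $n\ge2$, Du and Zhang \cite{DZ}, building on \cite{DKN,ZD}, classified the orientably-regular embeddings of $K_{m[n]}$, and Kwon \cite{Kwon} classified the flag-regular ones. We know of no classification beyond these and their Petrie duals. This paper treats all fourteen classes.

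Let $\Gamma=K_{m[n]}$, of valency $d=(m-1)n$. Call $G\le\Aut(\Gamma)$ \emph{admissible} if it is edge-transitive and preserves some embedding. The stabilizer $G_v$ of a vertex then consists of rotations and possibly reflections. Let $G_v^+$ be its group of rotations, which we regard as part of the data. Let $N$ be the kernel of $G$ on the set of parts, and put
\[
\overline G=G/N,\qquad X_v=G_v^+\cap N,\qquad r=|X_v|.
\]
We write $\D_k$ for the dihedral group of order $k$.

\begin{pro}[reduction theorem]\label{red}
Let $G$ be admissible, with $m\ge3$ and $n\ge2$. Either $G=\GL(2,3)$ and $\Gamma=K_{4[2]}$, or $G$ has one of the types in Table 1, with $m=3$ in types {\rm IV--VIII}. Moreover, $N$ has a nilpotent normal subgroup $K$ of odd order such that $N/K$ is a $2$-group.
\end{pro}

\begin{center}
\begin{tabular}{c|l|c|c|c|c}
\multicolumn{6}{c}{\textbf{Table 1:} Types of admissible groups}\\[3pt]\hline
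Type & Action & $G_v$ & $|\overline G|$ & $r$ & $|N|$\\ \hline
I & edge-regular & $\Z_{d/2}$ & $m(m-1)/2$ & $n$ & $r^2$\\
II & arc-regular & $\Z_d$ & $m(m-1)$ & $n$ & $r^2$\\
III & edge-regular & $\Z_{d/2}$ & $m(m-1)$ & $n/2$ & $2r^2$\\
IV & arc-regular & $\D_{2n}$ & $6$ & $n$ & $r^2$\\
V & not arc-transitive & $\D_{2n}$ & $3$ & $n$ & $2r^2$\\
VI & flag-regular & $\D_{4n}$ & $6$ & $n$ & $2r^2$\\
VII & edge-regular & $\D_n$ & $3$ & $n/2$ & $4r^2$\\
VIII & arc-regular & $\D_{2n}$ & $6$ & $n/2$ & $4r^2$\\ \hline
\end{tabular}
\end{center}

Lemma \ref{local} writes down all embeddings preserved by a given admissible group, so the task is to find the pairs $(G,G_v)$. Let $n_p$ denote the $p$-part of $n$, and let $R_n=\Z_n[\omega]$, where $\omega^2+\omega+1=0$ and $\bar\omega=\omega^2$. The group of the Fermat triangulation of $K_{3[n]}$ is $F(n)=R_n\rtimes\D_{12}$, generated by
\[
\rho_0:\xi\mapsto-\omega^2\bar\xi-\omega,\qquad \rho_1:\xi\mapsto1-\bar\xi,\qquad \rho_2:\xi\mapsto-\omega-\xi
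\]
(read in the abstract semidirect product if $n\le2$). Its vertex stabilizer is $\gp{\rho_1,\rho_2}$. In this group $a=\rho_2\rho_1$ has order $2n$, and $x=a^2$ is the translation by $1$. Put
\[
A_0(n)=R_n\rtimes\gp\omega,\qquad B_0(n)=\gp{A_0(n),a},\qquad C(n)=\gp{A_0(n),\rho_1},
\]
with stabilizers $\gp x$, $\gp a$ and $\gp{x,\rho_1}$. For $\lambda\in\Z_n$ with $\lambda^3=1$, let $F_\lambda(n)=R_n\rtimes\Z_6$, where the generator acts as $-\lambda\omega$ and the stabilizer is $\gp{x,\rho_2}$.

For $j=1,2$ the group $F(j)$ is a finite reflection group in $\mathrm O(3)$. Lifting reflections to unit vectors of the Clifford algebra gives its double cover
\[
\widehat F(j)=\gp{\hat\rho_0,\hat\rho_1,\hat\rho_2,f\mid \hat\rho_i^2=f^2=(\hat\rho_0\hat\rho_1)^3=1,\ (\hat\rho_0\hat\rho_2)^2=(\hat\rho_1\hat\rho_2)^{2j}=f\text{ central}}.
\]
If $2j\mid r$ and $H$ is $F(r)$ or $F_\lambda(r)$, let $H^{(j)}$ be the fibre product of $H$ and $\widehat F(j)$ over $F(j)$. Its stabilizer is the lift of $H_v$ given by $\rho_i\mapsto\hat\rho_i$ for $i=1,2$.

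\begin{theorem}[classification theorem]\label{main}
For $m\ge3$ and $n\ge2$, the edge-transitive embeddings of $K_{m[n]}$ are exactly those obtained by Lemma \ref{local} from the following pairs $(G,G_v)$.
\begin{enumerate}
\item $m=p\ge5$ is prime and $n=p^e$: $G=\Lambda\rtimes G_v$, where $\Lambda=\Z_{p^{e+1}}$, or $e=1$ and $\Lambda=\F_p[t]/(t^2)$. Here $G_v=\Lambda^*$, or $p\equiv3\pmod4$ and $G_v$ is the group of squares in $\Lambda^*$.

\item $m=n=4$: $G=R_4\rtimes G_v$ with $G_v=\gp{\omega,1+2\omega}$.

\item $m=4$ and $n=2k$, where all prime divisors of $k$ are $\equiv1\pmod3$: $G=\Z_k^2\rtimes\SL(2,3)$. The generators of $\SL(2,3)=\gp{\sigma_1,\sigma_2\mid\sigma_1^3=1,\ \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2}$ act as
$\left(\begin{smallmatrix}\lambda&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-\lambda&\lambda\end{smallmatrix}\right)$, where $\lambda^2+\lambda+1=0$, and $G_v=C_{\Z_k^2}(\sigma_1)\times\gp{\sigma_1}$. For $k=1$ there is also $\GL(2,3)$, acting on the nonzero vectors of $\F_3^2$.

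\item $m=3$, type {\rm I}: a fibre product over $\Z_3$ of one of the following groups for each $q=n_p>1$.
\begin{itemize}
\item $A_0(q)$.
\item $A_1(q,\mu)=\gp{z,g\mid z^q=g^{3q}=1,\ z^g=z^\mu}$ with $G_v=\gp{zg^3}$, where $\mu$ has order $3$ modulo $p$.
\item $A_2(q)=\Z_{3q}\rtimes G_v$ with $G_v=1+3\Z_{3q}$, where $p=3$.
\item $A_3(q;i,j,l)=\gp{x,c\mid x^q=1,\ [x,y]=w^i,\ xyy^c=w^j,\ c^3=w^l,\ w\text{ central}}$ with $G_v=\gp x$, where $p=3$, $q\ge9$, $y=x^c$, $w=x^{q/3}y^{-q/3}$ and $i,j,l\in\Z_3$.
\end{itemize}

\item $m=3$, type {\rm II}: a fibre product over $S_3$ of one of the following groups for each $q=n_p>1$.
\begin{itemize}
\item $B_0(q)$.
\item $B_1(q)=\Z_{3q}\rtimes G_v$ with $G_v=\Z_{3q}^*$, where $p=3$.
\item $B_2(q;i,l)=A_3(q;i,-i,l)\rtimes\gp\alpha$ with $\alpha^2=1$, $x^\alpha=x$, $c^\alpha=c^{-1}$ and $G_v=\gp{x\alpha}$.
\end{itemize}

\item $m=3$, type {\rm III}, $4\mid n$: the fibre product over $S_3$ of a group in {\rm(5)} for $n/n_2$ and one of the following groups, where $n_2=2l$.
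\begin{itemize}
\item $H_1(T)=T\rtimes\gp{c,\beta\mid c^3=\beta^4=1,\ c^\beta=c^{-1}}$ with $G_v=\gp{\beta u}$, where $u\in T$ and $u^\beta u\notin\Phi(T\gp{\beta^2})$. Here one of the following holds:

$T=R_l$, $c=\omega$ and $\beta:\xi\mapsto\mu\bar\xi$, with $\mu=1$, or $l\ge8$ and $\mu=1+\frac l2\omega$;

$l=4$, $T=\F_{16}$, $c=\omega$ and $\beta:\xi\mapsto\xi^2$;

$l=8$, $T=\{(\xi,\zeta)\in\F_{16}^2:\zeta+\zeta^4=\xi^5\}$ with product $(\xi+\xi',\zeta+\zeta'+\xi\xi'^4)$, and $c$, $\beta$ send $(\xi,\zeta)$ to $(\omega\xi,\omega^2\zeta)$, $(\xi^2,\zeta^2)$.
\item $H_2(l,s)=\gp{S,c,a\mid c^3=1,\ x^c=y,\ xyy^c=1,\ a^2=x,\ y^a=(xy)^{-1-s},\ (ac)^2=f}$ with $G_v=\gp a$, where $s\in\{l,l/2\}$, $s\ge4$, $f=[x,y]$ and

$S=\gp{x,y\mid x^l=y^l=f^2=[x^s,y]=[y^s,x]=1,\ [f,x]=x^s,\ [f,y]=y^s}$.
\end{itemize}

\item $m=3$, types {\rm IV, V, VI}: $C(n)$, $F_\lambda(n)$ and $F(n)$ respectively.

\item $m=3$, types {\rm VII, VIII}: $F_\lambda(n/2)^{(j)}$ and $F(n/2)^{(j)}$ respectively, where $j\in\{1,2\}$ and $4j\mid n$. For $n=2,4,8$ there are also the exceptional groups $S\rtimes\gp c$ with $G_v=\gp{t_1,t_2}$, and $S\rtimes\gp{c,\theta}$ with $G_v=\gp{t_1,\theta}$. Here $S$ is $\F_4$ with $t_1=t_2=1$, or $\F_4^2$ with basis $t_1,t_2$, or the unitriangular $3\times3$ group over $\F_4$ with $t_i=I+E_{i,i+1}$. The automorphism $c$ multiplies the $t_i$-coordinates by $\omega$, and $\theta$ interchanges $t_1,t_2$ and inverts $c$. The displayed generators of $G_v$ are reflections.
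\end{enumerate}
The numbers of embeddings up to isomorphism are given in Table 2.
\end{theorem}

The parts are the cosets of the maximal ideal in (1) and (2), and the orbits of $N=\Z_k^2\rtimes\Z_2$ in (3). For $m=3$ they are given by the evident homomorphism onto $\Z_3$ or $S_3$, in which $G_v$ fixes a point. The list of groups may contain repetitions, but Table 2 counts each map once. A map and its mirror image are counted as the same.

\begin{center}\renewcommand\arraystretch{1.2}
\begin{tabular}{l|l|c|c}
\multicolumn{4}{c}{\textbf{Table 2:} Numbers of embeddings of $K_{m[n]}$}\\[3pt]\hline
$m$&$n$&Arc-transitive&Edge-transitive\\ \hline
$3$&any&$1+\nu_2+2\delta n+2\chi$&$\frac12(1+\nu_1+\nu_2+\nu_3+\delta\nu_3n^2)+\eta\nu_2n+2\chi$\\
$4$&$2$&$6$&$6$\\
$4$&$4$&$0$&$6$\\
$4$&$2k>2$ as in (3)&$0$&$3\cdot2^sk$\\
$p\equiv1\ (4)$&$p^e$&$\nu_0$&$\nu_0$\\
$p\equiv3\ (4)$, $p\ge7$&$p^e$&$\nu_0$&$\nu_0(d+2)/4$\\ \hline
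\end{tabular}
\end{center}
The symbols in Table 2 are as follows.
\begin{itemize}
\item $s$ is the number of prime divisors of $k$. Also $\nu_0=p\phi(p-1)$ if $e=1$, and $\nu_0=\phi(d)$ if $e\ge2$.
\item $\nu_1=\nu_1(n)$ is multiplicative. For a power $q>1$ of $p$, it is $1$ if $p\equiv2\pmod3$, $1+2q^2/p$ if $p\equiv1\pmod 3$, $3$ if $q=3$, and $27+2q^2/9$ if $9\mid q$.
\item $\nu_2$ is $1$, $3$ or $9+2n_3/3$ as $n_3=1$, $n_3=3$ or $n_3\ge9$, and $\nu_3$ is the number of cube roots of $1$ in $\Z_n$.
\item $(\delta,\eta)$ is $(0,0)$, $(1,1)$, $(2,3)$, $(2,6)$ or $(2,4)$ as $n_2\le2$, $n_2=4$, $8$, $16$ or $n_2\ge32$.
\item $\chi=1$ if $n\in\{2,4,8\}$, and $\chi=0$ otherwise.
\end{itemize}

\begin{rem}
(1) Type II is the theorem of Du and Zhang \cite{DZ}, and $\nu_0,\nu_2$ are their totals. The flag-regular case is Kwon's \cite{Kwon}. We obtain both again along the way. Studying $N$ through its cyclic vertex stabilizers, and through the lines these give in Frattini quotients, follows \cite{JNS,ZD,DZ}. The cycles used for edge-regular cyclic stabilizers are those of James \cite{Jam}. The matrices in Theorem \ref{main}(3) are the Burau matrices.

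(2) No $K_{4[n]}$ with $n\ge2$ has an orientably-regular embedding, but infinitely many have orientable edge-transitive ones. For $m\ge5$, the arc-transitive embeddings are the maps of \cite{DZ} and their Petrie duals.

(3) An edge-transitive complete multipartite graph with at least three parts has parts of equal size. So Theorem \ref{main} and \cite{Jon2} cover all complete multipartite graphs that are not bipartite.
\end{rem}

Section 2 translates the problem into group theory, and Section 3 proves Proposition \ref{red}. The cases $m\ge4$ and $m=3$ occupy Sections 4 and 5. Section 6 assembles the proof of Theorem \ref{main}.

\section{Preliminaries}

Groups act on the right, $[g,h]=g^{-1}h^{-1}gh$, and $v,v'$ always denote adjacent vertices. Standard facts on coprime action are used without comment; see \cite{Hup}.

An embedding is specified by an undirected cycle on each neighbourhood $\Gamma(v)$ and, for each edge, one of the two ways to match its two sides at one end with its two sides at the other. Changing all the matchings gives the Petrie dual. A vertex stabilizer acts faithfully on its cycle, and an edge stabilizer embeds in $\Z_2^2$.

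\begin{lem}\label{local}
Let $G$ be admissible and $h=|G_v^+|$. Fix $u\in\Gamma(v)$. Let $a$ range over the generators of $G_v^+$, let $(t_1,t_2)$ range over the pairs of reflections generating $G_v$, and let $u'$ range over $\Gamma(v)\setminus u^{G_v}$. One of the following holds, and the possible cycles on $\Gamma(v)$ are the unions of the $G_v$-images of the paths shown. Each cycle gives exactly two $G$-invariant embeddings, a Petrie dual pair, and $\varepsilon(G)$ is the total number.
\begin{center}\small
\begin{tabular}{c|l|l|c}
$h$&Action&Path&$\varepsilon(G)$\\ \hline
$d$&arc-regular or flag-regular&$u,u^a$&$\phi(d)$\\
$d/2$&each reflection fixes a neighbour&$u,u'$, where $G_v=\gp{G_{vu},G_{vu'}}$&$\phi(d)$\\
$d/2$&edge-regular, no reflections&$u,u',u^a$&$h\phi(h)$\\
$d/2$&arc-regular, with reflections&$u^{t_1},u,u^{t_2}$&$h\phi(h)$\\
$d/4$&edge-regular, with reflections&$u^{t_1},u,u',u'^{t_2}$&$4h^2\phi(h)$
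\end{tabular}
\end{center}
Conversely, an edge-transitive group is admissible if $G_v$ acts faithfully on $\Gamma(v)$ in one of these ways and its edge stabilizers are elementary abelian.
\end{lem}
\begin{proof}
As $\Gamma$ is not bipartite, $G$ is vertex-transitive, and $G_v$ has one orbit on $\Gamma(v)$ or two of length $d/2$. The table lists the groups of symmetries of a $d$-cycle with this property, and the cycles they preserve. Transport a chosen cycle to all vertices by $G$. An involution fixing an edge either interchanges its ends or is a reflection at both. So it preserves both matchings, and either matching can be transported to all edges.
\end{proof}

Let $\Aut^*(G)$ consist of the automorphisms of $G$ preserving $G_v$, $G_v^+$ and the stabilizer of the part containing $v$. It is the stabilizer of $v$ in the normalizer of $G$ in $\Aut(\Gamma)$. Two embeddings with full group $G$ are isomorphic exactly when they are equivalent under $\Aut^*(G)$. Define the \emph{weight}
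\[
\wt(G)=\varepsilon(G)\,|G_v|/|\Aut^*(G)|.
\]
Counting in two ways the pairs formed by an embedding and a conjugate of $G$ preserving it gives
\begin{equation}\label{mass}
\wt(G)=\sum_{\M}\frac{|G|}{|\Aut(\M)|}\cdot\#\{\text{conjugates of $G$ inside }\Aut(\M)\},
\end{equation}
summed over isomorphism classes of embeddings. Let $W_T$ be the total weight of the conjugacy classes of groups of type $T$. The group $\Aut^*(G)$ acts freely on generating tuples. Hence, if $G$ has exactly $\varepsilon(G)|G_v|$ generating tuples of some invariant kind, then $\wt(G)$ is their number of isomorphism classes.

Call a normal subgroup $L\le N$ of $G$ \emph{balanced} if $L=(L\cap X_v)(L\cap X_{v'})$. Its orbits then have length $l=|L\cap X_v|$, and it is regular on the edges between two adjacent orbits. So if $l<n$, then $G/L$ is admissible for $K_{m[n/l]}$, of the same type as $G$.

A monic quadratic divisor of $t^3-1$ over $\Z_k$ has the form $t^2+\lambda t+\lambda^2$ with $\lambda^3=1$. Therefore:
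\begin{equation}\label{lam}
\text{if $\Z_k^2$ has a basis $x,x^c$ and $c^3=1$, then it is $R_k$ with $x=1$, $c=\lambda\omega$, $\lambda^3=1$.}
\end{equation}

\begin{lem}\label{meta}
Let $p$ be odd, and let $P$ of order $q^2=p^{2e}$ be a product of two cyclic groups of order $q$.
\begin{enumerate}
\item $P$ is metacyclic and regular, $\Phi(P)=P^p$, and the elements of order at most $p$ form a group $\Z_p^2$. For $i+j\le e$, taking $p^i$th powers gives a bijection $P/P^{p^j}\to P^{p^i}/P^{p^{i+j}}$, which is an isomorphism for $j=1$.
\item If $P$ is nonabelian, every automorphism of $P$ has eigenvalue $1$ on $P/P^p$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \cite[III.10 and III.11.5]{Hup}. For (2), write $P'=\gp{g^{p^i}}$ with $g\notin P^p$. An automorphism acts on $P'/P'^p$ by its determinant on $P/P^p$. By (1), this determinant is its eigenvalue on $gP^p$, so the other eigenvalue is $1$.
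\end{proof}

\begin{lem}\label{eig}
Let $\alpha$ be a $p'$-automorphism of a $p$-group $L$. Suppose that its only eigenvalues on the elementary abelian $\alpha$-invariant sections are $1$ and $\lambda$, where $\lambda^2\ne1$. Then $T=[L,\alpha]$ is abelian and $L=T\rtimes C_L(\alpha)$.
\end{lem}
\begin{proof}
Since $T=[T,\alpha]$, the only eigenvalue on $T/T'$ is $\lambda$. So the only possible eigenvalue on $T'/[T',T]$ is $\lambda^2\notin\{1,\lambda\}$. Thus $T'=1$ and $C_T(\alpha)=1$.
\end{proof}

Let $U$ denote $\Z_2^2$ with a nontrivial action of an element $c$ of order $3$.

\begin{lem}\label{two}
Let $c$ be an automorphism of order $3$ of a $2$-group $L$.
\begin{enumerate}
\item Let $L$ be nonabelian and $2$-generated, and put $M=[L',L]L'^2$. Then $L/L'\cong R_s$ for some $s$, and $L/M$ is the fibre product of $Q_8$ and $R_s$ over $U$. In particular, $C_L(c)\ne1$. Either $L\cong Q_8$, or $s\ge4$ and $L/M$ has order $2s^2$ and exponent $s$.
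\item If $C_L(c)=1$, then $L$ has class at most $2$. Suppose also that $L/\Phi(L)\cong U^2$ and $\Phi(L)\cong U$. Regard these as $\F_4$-spaces with $c=\omega$ and $c=\omega^2$ respectively. Then squaring is a quadratic form over $\F_4$, whose polarization is the commutator map.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The group $L/L'$ is a cyclic $\Z[\omega]$-module, so it is some $R_s$. If $s=2$, then $L$ is dihedral, semidihedral or quaternion \cite[III.11.9]{Hup}, and only $Q_8$ admits $c$. Modulo $M$ we have $|L'|=2$, and $\Phi(L)=L'\times W$ is central, where $W=[\Phi(L),c]$. The nonabelian group $L/W$ of order $8$ admits $c$, so it is $Q_8$. Now embed $L$ in $L/W\times L/L'$.

(2) The first assertion is in \cite{Neu}. The commutator map is biadditive, and it is multiplied by $\omega^2$ when both arguments are multiplied by $\omega$. Splitting each argument into linear and antilinear parts shows that it is bilinear. Squaring is homogeneous of degree two because it commutes with $c$.
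\end{proof}

\section{The reduction theorem}

Let $G$ be admissible, and let $v\in\Delta$ and $v'\in\Delta'$, where $\Delta,\Delta'$ are parts. An involution moving a part reverses an edge. Hence
\begin{equation}\label{inv}
\text{if $G$ is not arc-transitive, then every involution of $G$ lies in $N$.}
\end{equation}

\begin{lem}\label{types}
Either $G$ has one of the types {\rm I--VIII} and $N$ is transitive on each part, or $m\ge4$, $G$ is arc-transitive and $G_v$ contains reflections.
\end{lem}
\begin{proof}
Suppose first that $G_v=G_v^+$. If $G$ is arc-transitive or $\overline G$ is not 2-transitive, then $G_{\Delta,\Delta'}$ is regular on $\Delta\times\Delta'$. So $|G_{v,\Delta'}|=n$ for every $\Delta'\ne\Delta$. As $G_v$ is cyclic, all these subgroups equal $N_v$. Thus $N=N_vN_{v'}$, and the type is II or I.

Otherwise $G$ is edge-regular, and the stabilizer of $\{\Delta,\Delta'\}$ has order $n^2$ and is transitive on $\Delta\cup\Delta'$. Then $|G_{v,\Delta'}|=n/2$, and again $G_{v,\Delta'}=N_v$. So $|N|$ is $r^2$ or $2r^2$. In the first case $N$ is balanced, and $\overline G$ is edge-regular on $K_{m[2]}$. It has even order and is faithful on the parts, contrary to \eqref{inv}. So the type is III.

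Now suppose that $G_v$ contains reflections, so that they generate it. If $G$ is not arc-transitive, then $G_v\le N$ by \eqref{inv}. The two orbits of $G_v$ on $\Gamma(v)$ are then parts. So $m=3$, $N$ is transitive on $\Delta\times\Delta'$, and the type is V or VII. If $G$ is arc-transitive and $m=3$, then $|G_v:N_v|=2$, and the type is IV, VI or VIII.
\end{proof}

If $G$ is flag-regular and $m\ge4$, the other parts are the orbits of the rotation group of order $n$, and each reflection moves one of them. So $N=X_vX_{v'}$ and $r=n$. The next two lemmas apply to this case as well as to types I--VIII. In all these cases $|N|=\kappa r^2$ with $\kappa\in\{1,2,4\}$.

\begin{lem}\label{odd}
For each odd prime $p$, the Sylow $p$-subgroup of $N$ is normal and balanced. The product $K$ of these subgroups is therefore nilpotent and balanced.
\end{lem}
\begin{proof}
Let $P_v$ be the Sylow $p$-subgroup of $X_v$. A Sylow $p$-subgroup of $N$ contains $N$-conjugates of $P_v$ and $P_{v'}$. These belong to adjacent vertices, so they intersect trivially and their product is the whole Sylow subgroup. By edge-transitivity, $P_vP_{v'}$ is a Sylow subgroup for \emph{every} edge $vv'$.

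We show that this property forces the products to coincide. Assume $P_v\ne1$, and let $Z_v$ be its subgroup of order $p$. By Lemma \ref{meta}, $Z_v$ and $Z_{v'}$ commute. For a triangle $uvv'$ the group $Z_uZ_vZ_{v'}$ is thus elementary abelian, and it has rank at most two. Hence $Z_uZ_v=Z_vZ_{v'}$. Any two edges are joined by a chain of triangles, so $Z=Z_vZ_{v'}$ is independent of the edge and is normal. The images of the $P_v$ in $N/Z$ have the same property, and induction finishes the proof.
\end{proof}

For an odd prime $p\mid r$, let $P$ be this Sylow subgroup. Let $\pi$ be the representation of $G$ on $V=P/\Phi(P)\cong\F_p^2$, and let $\ell_v$ be the image of $P_v$. Adjacent vertices give distinct lines, and $\pi(K)=1$.

\begin{lem}\label{act}
The Sylow $2$-subgroup of $X_v$ centralizes $K$. If $N$ contains reflections, then $K$ is abelian and each reflection in $N$ inverts it.
\end{lem}
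\begin{proof}
Suppose that $\pi(X_v)\ne1$. This group fixes $\ell_v$ pointwise, so it contains no nontrivial scalar. The image $D$ of $N$ in $\mathrm{PGL}(V)$ is a cyclic or dihedral 2-group. The lines $\ell_v$ form $m\ge3$ nonregular $D$-orbits of equal length. Over the algebraic closure, the nonregular orbits of $D$ have lengths $1,1$ or $2,|D|/2,|D|/2$. Hence $D\cong\Z_2^2$ and $m=3$.

The groups $\pi(X_v)$ for a triangle are now generated by three anticommuting involutions, whose product is a scalar of order $4$. So $|\pi(N)|\ge16$. Since $N$ is a union of $\kappa$ double cosets $X_vgX_{v'}$, we get $\kappa=4$ and $N=N_vN_{v'}$. But the 2-group $\pi(N_v)$ fixes a line and is generated by involutions. It therefore lies in $\pm\pi(X_v)$, which gives $|\pi(N)|\le8$. This contradiction proves the first assertion, and shows that $|\pi(N)|\le\kappa$.

If $N$ contains a reflection $t\in N_v$, then $m=3$ and $\pi(N)$ is elementary abelian of order at most $4$. If its order is $4$, it contains $-1$. So it is centralized by a 3-element $c$ that permutes the parts cyclically. Thus $\pi(t)=\pi(t^c)$ inverts two lines, and $\pi(t)=-1$. Lemma \ref{meta}(2) shows that $P$ is abelian, and then $t$ inverts $P$.
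\end{proof}

\begin{lem}\label{four}
\begin{enumerate}
\item If $m\ge4$, then $G$ has no nontrivial balanced $2$-subgroup.
\item Suppose that $N=L\rtimes\gp i$, where $L=X_v\times X_{v'}$ has odd order and is inverted by the involution $i$. If $X_v=\gp{a^3}$ for some $a\in G$, then $3\nmid r$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Such a subgroup has Frattini quotient $\Z_2^2$, in which $m$ mutually adjacent vertices give distinct subgroups of order $2$.

(2) We have $G=L\rtimes C_G(i)$. Write $a=a_0u$ with $a_0\in C_G(i)$ and $u\in L$. Then $a_0^3=1$ and $a^3=u^{1+a_0+a_0^2}$. If $3\mid r$, then $1+a_0+a_0^2=(a_0-1)^2=0$ on $L/L^3\cong\F_3^2$. So $a^3\in L^3$, which is false.
\end{proof}

\begin{lem}\label{dih}
If $m\ge4$ and $G_v$ contains reflections, then $\Gamma=K_{4[2]}$ and $G=\GL(2,3)$.
\end{lem}
\begin{proof}
By Lemma \ref{types}, $G$ is flag-regular or arc-regular.

\step{(1) The flag-regular case.}
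By Lemmas \ref{odd} and \ref{four}(1), $N=K$. For $p\mid n$, the group $\overline G$ acts on $V$ and permutes the $m$ lines faithfully. So no nontrivial element acts as a scalar. The image of $G_v$ is the nonabelian group $\D_{2(m-1)}$ and fixes $\ell_v$, so it contains a transvection with axis $\ell_v$. Two such transvections generate $\SL(2,p)$, which contains $-1$. This is a contradiction.

\step{(2) The arc-regular case.}
Count the triples $(v,t,e)$ in which $t\in G_v$ is a reflection reversing the edge $e$. The $d/2$ reflections form a coset of $G_v^+$ in a group transitive on the other $m-1$ parts. On average they therefore fix at most one of these parts, and reverse at least $(m-2)n/2$ edges. So there are at least $|E(\Gamma)|(m-2)n/2$ triples. On the other hand, $e$ determines $t$, whose fixed vertices lie in one part. So there are at most $|E(\Gamma)|n$ triples. Hence $m=4$, and equality holds.

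Now $G_v$ induces $S_3$ on the other parts, with kernel $X_v$ of order $r=n/2$. By the equality, each reflection in $G_v$ fixes $\Delta$ pointwise, and so does $G_v$. It follows that
\[
G_{\Delta,\Delta'}=G_{v,\Delta'}\times G_{v',\Delta}=X_v\gp t\times X_{v'}\gp{t'},\qquad N=X_vX_{v'}\gp{tt'},
\]
for reflections $t,t'$. Each $X_u$ is normal in $N$.

If $r=2$, then $G_{\Delta,\Delta'}$ is abelian. This is impossible, as $t$ interchanges the groups $X_u$ of the remaining two parts. If $r\ge3$, then $L=C_N(X_v)=X_v\times X_{v'}$ contains four pairwise disjoint cyclic groups of order $r$, so $r$ is odd. For $p\mid r$, the group $G_v/X_v\cong S_3$ acts faithfully on $L/L^p$ and fixes a line. This forces $p=3$, contrary to Lemma \ref{four}(2).

So $r=1$, and $G$ is a double cover of $S_4$. Transpositions lift to involutions. Disjoint transpositions have noncommuting lifts, since an element interchanging $\Delta,\Delta'$ can be chosen to interchange $t,t'$. Hence $G\cong\GL(2,3)$. Its eight subgroups $S_3$ are permuted transitively by $\Aut(G)$, which has order $48$, so the action is the stated one.
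\end{proof}

Lemmas \ref{types}, \ref{odd} and \ref{dih} prove Proposition \ref{red}.

\section{Edge-transitive embeddings of $K_{m[n]}$ for $m\ge4$}

Let $m\ge4$ and let $G$ have type I, II or III. Then $\overline G$ is a primitive Frobenius group. Its kernel $E$ is elementary abelian of order $m$, and its complement is cyclic of order $h=m-1$ or $(m-1)/2$. The second case is type I; there $|\overline G|$ is odd, so $m\equiv3\pmod4$. Thus $h\ge3$. We claim that
\begin{equation}\label{mp}
\text{if $p\mid r$ is an odd prime and $\pi(N)=1$, then $m=p$.}
\end{equation}
Indeed, $\overline G$ then acts faithfully on $V$, with no nontrivial scalars. If $p\nmid m$, then $E$ has exactly two eigenlines over the algebraic closure. Its centralizer then has index at most $2$ in $\overline G$, whereas the index is $h$. So $E$ is a $p$-subgroup of $\GL(2,p)$.

\begin{theorem}\label{t41}
The groups of types {\rm I} and {\rm II} with $m\ge4$ are those in Theorem \ref{main}{\rm(1)}.
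\end{theorem}
\begin{proof}
By Lemmas \ref{odd} and \ref{four}(1), $N=K$. By \eqref{mp}, $m=p$ and $n=p^e$. So $G=L\rtimes\gp\alpha$, where $L$ is a $p$-group and $\alpha\in G_v$ has order $h$.

Let $\alpha$ act on $E=L/N$ as $\lambda$, which has order $h$. On $V$ it centralizes $\ell_v$ and acts on $[\ell_v,E]$ as $\lambda$. By Lemmas \ref{meta} and \ref{eig}, $T=[L,\alpha]$ is abelian of order $p^{e+1}$, and $C_L(\alpha)=X_v$. Thus $G=T\rtimes G_v$.

Identify the vertices with $T$. The neighbours of $0$ are the elements outside $T\cap N$, and $\pm G_v$ is transitive on them. So $T$ is a faithful cyclic module for the commutative ring $\Lambda$ generated by $G_v$ in $\mathrm{End}(T)$, and we may identify $T$ with $\Lambda$. This ring is local with maximal ideal $T\cap N\ne0$, and $\Lambda^*=\pm G_v$ is cyclic. By Gilmer \cite{Gil}, a finite commutative local ring of odd order with cyclic unit group is a field, $\Z_{p^j}$ or $\F_p[t]/(t^2)$. This gives the list. Conversely, the listed groups are arc-regular or edge-regular on the Cayley graph of $\Lambda$ with respect to $\Lambda^*$.
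\end{proof}

\begin{theorem}\label{t42}
The groups of type {\rm III} with $m\ge4$ are those in Theorem \ref{main}{\rm(2), (3)} other than $\GL(2,3)$.
\end{theorem}
\begin{proof}
\step{(1) $r$ is even.}
Work first in $G/K$, and put $S=N/K$. The image of $X_v$ in $S/\Phi(S)$ depends only on the part containing $v$. By 2-transitivity, these $m$ images are all equal or all distinct. If they are equal, then $X_v\Phi(S)$ is a proper subgroup of $S$ containing $X_vX_{v'}$. It is then balanced, contrary to Lemma \ref{four}(1).

So they are distinct, and $|S:\Phi(S)|\ge8$. Then $\Phi(S)=X_v^2X_{v'}^2$ is balanced, hence trivial. Thus $S\cong\Z_2^3$ and $m\le7$. The group $\overline G$ embeds in $\GL(3,2)$, which has no element of order $5$ or $6$. So $m=4$. The generators $x_1,\dots,x_4$ of the four groups $X_v$ are permuted as by $\mathrm{Alt}_4$. No three have product $1$, so they generate $S$ and $x_1x_2x_3x_4=1$. Lemma \ref{act} and \eqref{mp} now give $K=1$ and $n=4$.

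Let $W=\gp{x_1x_2,x_1x_3}$, let $O$ be the Sylow 2-subgroup of $G$, and let $\alpha\in G_v$ have order $3$. An element of $O\setminus S$ moves every part, so its square is not an $x_i$. Thus $O/W$ is elementary abelian. Hence $T=[O,\alpha]$ has order $16$, $C_T(\alpha)=1$ and $G=T\rtimes G_v$. By Lemma \ref{two}(1), $T$ is abelian, and by \eqref{inv} it is not elementary. So $T=R_4$. The involution of $G_v$ acts as a unit of $R_4$, different from $1$ and, by \eqref{inv}, from $-1$. It is therefore $1+2\omega$ or its conjugate. Conversely, this group is edge-regular on the Cayley graph of $R_4$ with respect to $R_4^*$.

\step{(2) $r=k$ is odd.}
By \eqref{inv}, $|G_v|$ is odd, so $m$ is a power of $2$. The Sylow 2-subgroup of $G/K$ has a unique involution, and its quotient by this involution is $E$. So it is $Q_8$, with $m=4$ and $G/K\cong\SL(2,3)$.

For $p\mid k$, \eqref{mp} shows that $\pi$ is faithful on $\SL(2,3)$, so the central involution acts as $-1$. By Lemma \ref{meta}(2), $K\cong\Z_k^2$, and Lemma \ref{four}(2) gives $3\nmid k$. An element $\sigma_1\in G_v$ of order $3$ centralizes $X_v$. Its other eigenvalue $\lambda$ is a primitive cube root of unity modulo each $p$. A faithful two-dimensional representation of $\SL(2,3)$ over $\Z_k$ is determined by $\det\sigma_1$, so $G$ is as listed.

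Conversely, the listed matrices satisfy the relations, and $(\sigma_1\sigma_2\sigma_1)^2=-1$. Two distinct Sylow 3-subgroups generate $\SL(2,3)$, so they have no common nonzero fixed vector. Hence arc stabilizers are trivial. All involutions lie in $N$, and $|G|=24k^2=|E(\Gamma)|$. So $G$ is edge-regular.
\end{proof}

\begin{lem}\label{count4}
The rows of Table 2 with $m\ge4$ are correct.
\end{lem}
\begin{proof}
For $G=\Lambda\rtimes G_v$ we have $G'=\Lambda$. So $\Aut^*(G)$ is the extension of $\Lambda^*$ by the ring automorphisms preserving $G_v$. Their number is $p-1$ for $\F_p[t]/(t^2)$, and $1$ for $\Z_{p^{e+1}}$ and $R_4$. Hence the group on $K_{4[4]}$ has weight $6$, and for $m=p$ we get $W_{\rm II}=\nu_0$. If $p\equiv3\pmod4$, then $W_{\rm I}=\nu_0d/4$, and each group of type II contains exactly one of type I. By \eqref{mass}, the number of maps is then $W_{\rm I}+\frac12W_{\rm II}$.

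For $K_{4[2]}$, both $\SL(2,3)$ and $\GL(2,3)$ have $\varepsilon=6$, so they preserve the same embeddings. Also $\wt(\GL(2,3))=6\cdot6/6=6$.

Let $k>1$. An outer automorphism of $\SL(2,3)$ inverts $\lambda$, so there are $2^{s-1}$ groups. For each of them, $\Aut^*(G)$ is generated by the scalars and conjugation by $G_v$, and has order $3k\phi(k)$. As $\varepsilon(G)=6k\phi(k)$, the weight is $6k$.
\end{proof}

\section{Edge-transitive embeddings of $K_{3[n]}$}

Now let $m=3$. Let $G^\circ$ be the preimage in $G$ of $\Z_3\le S_3$. For $c\in G^\circ\setminus N$ and $x\in X_v$, we write $y=x^c$ and $z=y^c$. We first study normal 2-subgroups.

\begin{lem}\label{core}
Let $N$ be a $2$-group, let $c$ have order $3$, and let $L\le N$ be normal in $G$. Suppose that $L\cap X_v=\gp x$ has order $l\ge2$.
\begin{enumerate}
\item If $|L|=l^2$, then $L\cong R_l$ with $c=\omega$.
\item If $|L|=2l^2$, then $|C_L(c)|=2$ and one of the following holds.

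{\rm(a)} $L/\Phi(L)\cong U\oplus\Z_2$, $\Phi(L)=\gp{x^2}\gp{y^2}$, and $x\not\equiv y$ modulo $\Phi(L)$.

{\rm(b)} $L=\gp{x,y}$ and $L/L'\cong R_s$, where $s\in\{l,l/2\}$ and $s\ge4$. The subgroup $M=[L',L]=\gp{x^s}\gp{y^s}$ is central in $L$, and $L'=M\times C_L(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Here $L=\gp x\gp y$. Its order is a square, and a group of order $2s^2$ and exponent $s$ is not a product of two cyclic groups. So $L$ is abelian by Lemma \ref{two}(1).

(2) Since $\Phi(L)\supseteq\gp{x^2}\gp{y^2}$, the rank of $L$ is $2$ or $3$, and $c$ acts nontrivially on $L/\Phi(L)$. Rank $3$ gives (a), by comparing orders and applying (1) to $\Phi(L)$.

In rank $2$ we have $x\notin\Phi(L)$, so $L=\gp{x,y}$. The group $L$ is nonabelian because its order is not a square, and it is not $Q_8$. Take $s\ge4$ and $M$ from Lemma \ref{two}(1). Comparing orders gives $M=\gp{x^s}\gp{y^s}\cong R_{l/s}$. The cyclic group $L'/[L',L]$ is centralized by $c$, so $M=[L',L]$.

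Suppose that $M$ is not central. The group $L$ acts trivially on $M/M^2\cong U$. Let $i\ge1$ be maximal such that it acts trivially on $M/M^{2^i}$. The action on $M/M^{2^{i+1}}$ gives a nonzero $c$-homomorphism $L/\Phi(L)\to\mathrm{End}(U)$. Its image is the space of $\F_4$-antilinear maps, whose nonzero members are invertible. But the image of $x$ is nonzero and annihilates the class of $x^s$. So $M$ is central. It is generated by commutators $[f,g]$ with $f\in L'$ and $f^2\in M$, so it has exponent at most $2$.
\end{proof}

\subsection{Types I, II and IV}

\begin{theorem}\label{t52}
The groups of types {\rm I, II} and {\rm IV} are as in Theorem \ref{main}. Moreover $W_{\rm I}=\nu_1/2$, $W_{\rm II}=\nu_2$ and $W_{\rm IV}=1$.
\end{theorem}
\begin{proof}
Since $N=X_vX_{v'}$, Lemmas \ref{odd} and \ref{act} show that $N$ is nilpotent. So $G$ is the fibre product over $\overline G$ of the groups $G/O_{p'}(N)$. Conversely, such a fibre product of admissible groups is admissible.

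By Lemma \ref{local}, $2W_{\rm I}$ is the number of classes of triples $(G,x,c)$, where $X_v=\gp x$ and $c\in G\setminus N$. Let $b$ range over the $2n$ involutions reversing an edge at $v$. Then $W_{\rm II}$ counts the classes of $(G,a,b)$ with $G_v=\gp a$. Likewise $W_{\rm IV}$ counts the classes of $(G,x,a,b)$ with $a\in G_v$ a reflection. These three numbers are multiplicative in $n$. So let $n=q$ be a power of $p$, and put $P=N$.

\step{(1) Type I with $p\ne3$.}
Let $c_0$ be the 3-part of $c$. If $p=2$, or if $c_0$ has no eigenvalue $1$ on $V$, then $P\cong R_q$ by Lemma \ref{core}(1) or \ref{meta}(2). So $G=A_0(q)$, and there is one class of triples.

Otherwise $c_0$ has eigenvalues $1$ and $\lambda$, with $\lambda$ of order $3$ in $\F_p^*$. By Lemma \ref{eig}, $P=[P,c_0]\rtimes C_P(c_0)$. Both factors have order $q$ and are not contained in $\Phi(P)$, so they are cyclic. As $\ell_v$ is not an eigenline, $x=z_0u$ for generators $z_0,u$ of the two factors. Thus $G=A_1(q,\mu)$. Conversely, in this group $x,y,z$ give distinct lines in $V$, so it is admissible by Lemma \ref{meta}(1). A triple is specified by $z_0^{c_0}$, by $z_0^u$, and by the residue $j$ with $c=c_0u^j$. These have $2$, $q/p$ and $q$ possible values, giving $2q^2/p$ classes.

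\step{(2) Type I with $p=3$.}
The group $G/P^3$ is nonabelian of order $27$. Suppose that it has exponent $9$. Then $c^3\notin P^3$, so $c$ has order $3q$, and $G=\gp c\gp x$ is metacyclic. Take a cyclic normal subgroup $T$ with cyclic quotient. It properly contains $G'$, which contains the element $x^{-1}y$ of order $q$. Also $T\cap X_v=1$, since $X_v$ is core-free. Hence $|T|=3q$ and $G=A_2(q)$.

In this group $G/G'\cong\Z_3\times\Z_q$. So exactly $6q$ elements generate a cyclic normal subgroup of order $3q$. For each such subgroup, $X_v$ acts as the Sylow 3-subgroup of its automorphism group. Hence $|\Aut^*(G)|=6q$, and there are $2q^2\phi(q)/(6q)=2q^2/9$ classes of triples.

Suppose now that $c^3\in P^3$. If $q=3$, then $G=A_0(3)$, with one class. Let $q\ge9$. On a group of class two and odd order, Baer's operation $g+h=gh[h,g]^{1/2}$ gives an abelian group with the same powers, and automorphisms preserve it. Apply this to $P/P^9$, whose cubes are central. By \eqref{lam}, $c$ acts as $\lambda\omega$ on $R_9$. Since $t^2+t+1$ has no root modulo $9$, no cyclic subgroup of order $9$ in $P/P^9$ is $c$-invariant. If $|P'|\ge9$, the cyclic group $P'$ would give such a subgroup by Lemma \ref{meta}(1). So $|P'|\le3$.

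We may therefore apply Baer's operation to $P$ itself, and $c$ acts as $\lambda\omega$ on $R_q$. Its fixed points form the group of order $3$ generated by $w=\frac q3(1-\omega)$. This group contains $[x,y]$, $c^3$ and $x+y+z$. Thus $(x,c)$ satisfies the presentation of $A_3(q;i,j,l)$ for a unique $(i,j,l)$. Conversely, the bracket $[x,y]=iw$, the root $\lambda=1+j'q/3$ and the element $c^3=w^l$ can be chosen freely, and $x+y+z=j'w$. So all $27$ classes occur.

\step{(3) Types II and IV.}
Suppose that $G^\circ=A_0(q)$. This always holds for $p\ne3$, since an element of order $3$ is then conjugate to its inverse. Put $c=a^{-1}b$, and $x=a^2$ in type II. Then
\[
x^q=[x,y]=xyz=c^3=(ac)^2=1,
\]
and either $a^2=x$, or $a^2=1$ and $x^a=x^{-1}$. These relations define a group of order at most $6q^2$. So there is exactly one class, and $G$ is $B_0(q)$ or $C(q)$.

Let $p=3$. Take the involution $\alpha=a^q$, so that $x^\alpha=x^\epsilon$ with $\epsilon=1$ in type II and $\epsilon=-1$ in type IV. It inverts $c=\alpha b$.

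If $G^\circ=A_2(q)$, then $c^3$ and $[x,c]$ span the same line of $V$. On these, $\alpha$ acts as $-1$ and $-\epsilon$, so $\epsilon=1$. Then $\alpha$ centralizes $P/(G^\circ)'$, so $c^3$ generates $(G^\circ)'$ and $\gp c$ is normal. Thus $G=B_1(q)$, of weight $\phi(2q)=2q/3$ as in Lemma \ref{count4}.

If $G^\circ=A_3(q;i,j,l)$, then $y^\alpha=z^\epsilon$, $z^\alpha=y^\epsilon$ and $w^\alpha=w^{-\epsilon}$. For $\epsilon=-1$, the relations are preserved only if $i=j=l=0$, which is $A_0(q)$. For $\epsilon=1$, we have $xzy=w^{j-i}$, and they are preserved exactly when $j=-i$. This gives the nine classes $B_2(q;i,l)$.
\end{proof}

\subsection{Type III}

\begin{theorem}\label{t53}
The groups of type {\rm III} with $m=3$ are those in Theorem \ref{main}{\rm(6)}, and $W_{\rm III}=\eta\nu_2n$.
\end{theorem}
\begin{proof}
Let $G_v=\gp a$ and $x=a^2$. By \eqref{inv}, $r$ is even. The weight counts the classes of $(G,a,g)$ with $g\in G^\circ\setminus N$. In Steps (1) and (2) we assume that $n=2l$ is a power of $2$, and apply Lemma \ref{core}(2) to $S=N$. Put $\Phi=\Phi(S)$.

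\step{(1) Determination of $G$ in case (a).}
Here $T=[S,c]$ has order $l^2$, $C_T(c)=1$ and $G=T\rtimes D$, where $D=N_G(\gp c)$ has order $12$. By \eqref{inv}, $D=\gp{c,\beta}$ with $\beta$ of order $4$, and we may take $a=\beta u$ with $u\in T$. Put $f=\beta^2$ and $u_1=u^\beta u$. Then $x=fu_1$ with $u_1\notin\Phi$, and $x^2=u_1^fu_1$. In particular $x,y,z$ generate $S$.

Suppose that $T$ is 2-generated. Then $T=R_l$ by Lemma \ref{two}(1). So $\beta:\xi\mapsto\mu\bar\xi$, and $f$ acts as the integer $\nu=\mu\bar\mu$. We have $\nu^2=1$, and $(1+\nu)u_1$ has order $l/2$. So $\nu=1$, or $l\ge8$ and $\nu=1+l/2$. By Hilbert's Theorem 90 for $R_l$, the module is determined by $\nu$.

Otherwise $l\ge4$, $\Phi(T)=\Phi^2$ and $T/\Phi(T)\cong U^2$. As $x^2\notin\Phi^2$, $f$ acts on this quotient as an $\F_4$-transvection. So the quotient is free of rank one over $\F_2\gp\beta$. As a $D$-module it is therefore the projective cover of $U$, namely $\F_{16}$. This settles $l=4$.

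Let $l\ge8$. If $T/\Phi^4$ were abelian, we would have $x^4\equiv(u_1^2)^fu_1^2\equiv1$ modulo $\Phi^4$, which is false. So $T'=\Phi^2$. As $T$ has class two and $T/T'$ is elementary, $T'$ is elementary and $l=8$. The quadratic form of Lemma \ref{two}(2) is nondegenerate. It is not hyperbolic, since otherwise the transvection $\beta^2$ would fix both singular lines. So it is the norm form $\xi^5$ of $\F_{16}$, and this determines $T$, and $\gp c$ up to conjugacy.

The normalizer of $\gp c$ in $\Aut(T)$ induces $\Gamma\mathrm L(1,16)$ on $T/\Phi(T)$, with kernel $J=\mathrm{Hom}_{\gp c}(T/\Phi(T),\Phi(T))$. The subgroups of order $4$ in $\Gamma\mathrm L(1,16)$ are conjugate. Since $f$ acts on $J$ as a transvection, $J$ is free of rank one over $\F_2\gp\beta$. So the complements to $J$ in $J\gp\beta$ are conjugate, and $G$ is the listed group.

Conversely, in each $H_1(T)$ no involution lies outside $S=T\gp f$. The element $a$ has order $2l$, and the involution of $\gp a$ is central in $S$ and is moved by $c$. So $G$ is edge-regular.

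There are $3l^2$ possible elements $a$ in $G$: six choices of $\beta$, and half of the elements $u$. There are $l^2$ conjugates of $D$. The centralizer of $D$ in $\Aut(T)$ has order $l/2$. It is $\Z_l^*$ for $R_l$, $\gp f$ for $\F_{16}$, and $\gp f\,C_J(\beta)$ for nonabelian $T$. For abelian $T$, all $12$ automorphisms of $D$ extend to $G$, by the uniqueness of the module. For nonabelian $T$ only the six inner ones do, since $\beta$ is not conjugate to $\beta^{-1}$ in $\Gamma\mathrm L(1,16)$. So $|\Aut(G)|$ is $6l^3$ or $3l^3$. The total weight $3l^2n^2/|\Aut(G)|$ is $n$ for abelian $T$ and $2n$ for nonabelian $T$.

\step{(2) Determination of $G$ in case (b).}
Both $g\mapsto g^s$ and $g\mapsto[f,g]$, for $f\in S'\setminus M$, are $G$-equivariant homomorphisms of $S/\Phi$ onto $M$. Since $U$ is an absolutely irreducible $S_3$-module, they are equal. So $S$ has the stated presentation.

The group $G/S'$ has type II, so it is $B_0(s)$. In it, exactly $2s$ elements $c$ of order $3$ make $ac$ an involution. The lifts of order $3$ of each such $c$ form a coset of $M$. Take one, and put $b=ac$ and $f=[x,y]$. By \eqref{inv} for $G/M$, we have $b^2\in fM$. Thus $x^b=y$, $y^b=x^{1+s}$ and $f^b=f$, so $b^2f\in C_M(b)$. Replacing $c$ by $cw$ with $w\in M$ multiplies $b^2$ by $w^bw$. Hence exactly $l/s$ of the lifts satisfy $b^2=f$.

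For these, $c^a=x^{-1}fc^{-1}$. Modulo $M$, the cube of this element is $(zxy)^{-1}$. So $xyz$ lies in $M$; it is then fixed by $c$, and hence trivial. Finally $y^a=y^{bc^{-1}}=z^{1+s}$. So each generator $a$ of $G_v$ satisfies the presentation of $H_2(l,s)$ with exactly $2l=n$ elements $c$. Therefore $|\Aut^*(G)|=n\phi(n)$, and the weight is $n$.

It remains to construct $H_2(l,s)$. For $s=l$, the group $S$ is the fibre product in Lemma \ref{two}(1). For $s=l/2$, take the free 2-generator group of class three with derived group of exponent two. In it, $g\mapsto g^s[f,g]$ is a homomorphism into the centre, and $S$ is the quotient by its image. In both cases $|S|=2l^2$, and all generating pairs satisfy the same relations. So $S$ has automorphisms
\[
c:x\mapsto y\mapsto z=(xy)^{-1},\qquad a:x\mapsto x,\ y\mapsto z^{1+s}.
\]
Here $c^3=1$, and $(ac)^2$ is conjugation by $f$. Also $y^{a^2}=xyx^{-1}x^s=y^x$, so $a^2$ is conjugation by $x$. In $S\rtimes\gp c$ the cube of $x^{-1}fc^{-1}$ lies in $M$ and is fixed by $c$, so it is trivial. We may therefore extend $a$ by $c\mapsto x^{-1}fc^{-1}$. Then $c^{a^2}=c^x$, because $f^{ac}=f$. So the cyclic extension with $a^2=x$ exists.

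The involution of $\gp a$ is central in $S$ and is moved by $c$. The involutions of $G/S'$ outside $S/S'$ are conjugate to the image of $ac$, and its lifts have nontrivial square modulo $M$. So $G$ is edge-regular.

\step{(3) Arbitrary $n$.}
Steps (1) and (2) give total weight $\eta n_2$ for $G/K$. They also show that $N/K$ is generated by the images of the groups $X_v$. So $N=K\times S$ by Lemma \ref{act}. Thus $G$ is the fibre product of $G/K$ and $G/S$, and $G/S$ has type II for $k=n/n_2$. Conversely, every such product is edge-regular. In $G/S$ there are $2k^2$ elements $g$, as against $2k$ involutions $b$. So there are $k\nu_2$ classes of $(G/S,a,g)$, and $W_{\rm III}=k\nu_2\cdot\eta n_2$.
\end{proof}

\subsection{Types V--VIII}

\begin{theorem}\label{t54}
The groups of types {\rm V--VIII} are as in Theorem \ref{main}. Moreover
\[
W_{\rm V}=\nu_3,\qquad W_{\rm VI}=2,\qquad W_{\rm VII}=\tfrac12\delta\nu_3n^2+\chi,\qquad W_{\rm VIII}=2\delta n+2\chi,
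\]
where the terms in $\chi$ come from the exceptional groups.
\end{theorem}
\begin{proof}
\step{(1) The listed groups are admissible.}
The group $F(n)$ is flag-regular, and $F_1(n)$ is its subgroup of type V. In $F(r)^{(j)}$, an arc stabilizer lies over $\gp{\rho_2}$. The stabilizers of the two ends contain the distinct lifts $\hat\rho_2$ and $\hat\rho_2f$. So this group is arc-regular, and its subgroup $F_1(r)^{(j)}$ is edge-regular. A scalar $\lambda$ with $\lambda^3=1$ is trivial modulo $K$, and it maps $N_v$ to a $K$-conjugate. So replacing $\omega$ by $\lambda\omega$ does not change the actions of $N$ on the parts.

In the exceptional groups, $\gp{t_1,t_2}$ and its $c$-conjugates have pairwise trivial intersections in both $S/\Phi(S)$ and the central subgroup $\Phi(S)$. So these groups are admissible too; the existence of $\theta$ is shown in Step (5).

\medskip
In Steps (2)--(5), $n\ge2$ is a power of $2$. Put $S=N$, $A=N_v$ and $\Phi=\Phi(S)$, and let $c$ have order $3$. Bars denote images in $S/\Phi$. Since $S=AA^c$ is generated by involutions, $\Phi=S'$. Note that in $F_1(r)$, a subgroup generated by $x$ and $\xi\mapsto b-\xi$, where $b$ and $b+1$ are units, is conjugate to $\gp{x,\rho_2}$.

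\step{(2) Types V and VI.}
In type V, case (a) of Lemma \ref{core}(2) holds for $S$. Let $C_S(c)=\gp\tau$. Around $v$, the other two parts alternate. So $A=\gp{t,tx}$, where $t$ and $tx$ fix neighbours in different parts. We may suppose that $\bar t\in\bar A^c$ and $\bar t\bar x\in\bar A^{c^2}$.

Since $S=X_vA^c=X_vA^{c^2}$, the space $\bar A$ is a plane, and $\bar x$ lies in neither of its other two conjugates. Hence no nonzero vector lies in all three planes, and $\bar\tau\notin\bar A$. The nonzero vector of $\bar A\cap U$ lies in neither conjugate, so it is $\bar x$. Thus $[S,c]=\gp x\gp y\cong R_n$, and $t=\tau u$ with $u$ and $u+1$ units. From $t^2=1$ we see that $\tau$ acts as $-1$. So $G=F_1(n)$.

In type VI, let $G_v^+=\gp a$. We have $G^\circ=F_1(n)$ and $G/R_n\cong S_3\times\Z_2$. The subgroup $\gp{R_n,c,a}$ has type II, so it is $B_0(n)$. As $\tau$ is central in $N_G(\gp c)$, we get $G=F(n)$. The maps $\xi\mapsto b-\xi$ that invert $a$ form the coset $\rho_2\gp x$. So $G_v=\gp{\rho_1,\rho_2}$.

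\step{(3) Type VII when $S$ has rank $2$ or $4$.}
Write $A=\gp{t_1,t_2}$ and $x=t_1t_2$. The rank of $S$ is at most $4$. If it is $2$, Lemma \ref{two}(1) gives $S=U$, the exceptional group for $n=2$. In rank $4$ we have $\Phi=\gp{x^2}\gp{y^2}\cong R_{r/2}$ and $\bar S=\bar A\oplus\bar A^c$.

Suppose that $\bar S\cong U^2$. Then $C_S(c)=1$, so $S$ has class at most two and $\Phi$ is elementary. Thus $n$ is $4$ or $8$, and $\bar t_1,\bar t_2$ is an $\F_4$-basis. For $n=4$ we get $S=\F_4^2$. For $n=8$, Lemma \ref{two}(2) shows that each $\gp{t_i,t_i^c}$ is a copy of $\F_4$, and that the commutator map between the two is bilinear. So $S$ is the unitriangular group. In all three exceptional cases, the quadruple $(S,c,t_1,t_2)$ is unique up to isomorphism, for any choice of $c,t_1,t_2$.

Otherwise $S=T\rtimes C$, with $T=[S,c]$ of order $r^2$ and $C=C_S(c)\cong\Z_2^2$. The plane $\bar A$ meets $\bar C$ trivially and projects onto it. So $t_i=\tau_iu_i$, where $C=\gp{\tau_1,\tau_2}$ and $u_i\in T\setminus\Phi$, and $\tau_i$ inverts $u_i$. If $T/\Phi(T)\cong U^2$, then each $\tau_i$ acts trivially on it, and $\Phi=\Phi(T)$, which is absurd. Thus $T=R_r$, and both $\tau_i$ act as $-1$. Hence $G=F_1(r)\times\gp f$ with $f=\tau_1\tau_2$, and $A$ is a lift of $\gp{x,\rho_2}$.

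\step{(4) Type VII when $S$ has rank $3$.}
Here $\bar S=U\oplus\gp{\bar\tau}$ with $\tau\in C_S(c)$, and $|\Phi|=2(r/2)^2$. Let $T$ be the preimage of $U$.

For $r\ge4$, apply Lemma \ref{core}(2) to $\Phi$. Suppose that case (b) holds, and put $\Phi_1=\Phi(\Phi)$ and $\Phi_2=[\Phi_1,\Phi]\Phi_1^2$. Then $S$ acts trivially on $\Phi/\Phi_1\cong U$, so it induces an elementary abelian group on $\Phi/\Phi_2$. Hence $\Phi/\Phi_2$ is abelian, although it maps onto $Q_8$. So case (a) holds, and $\Phi_1=\gp{x^4}\gp{y^4}$ is balanced. For the next two paragraphs we factor out $\Phi_1$. Then $\Phi=W\times\gp f$, where $f$ is fixed by $c$, and $W\cong U$, or $W=1$ if $n=4$.

Suppose that $W$ is not normal in $S$. Then $f$ is central. The element $\tau$ centralizes $\Phi$, so $T$ does not. By Lemma \ref{two}(1), $T/\gp f$ is abelian, so squares are central in $T$. Hence $T/\gp f\cong U^2$, and $\tau$ acts on it as a transvection. All involutions of $S/\gp f$ outside $T/\gp f$ are then conjugate to $\tau$. As $A\not\le T$, some reflection is $S$-conjugate to $\tau$ or $\tau f$. This element commutes with $c$, so it fixes vertices in all three parts, a contradiction.

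So $S/W$ has order $16$ and derived group of order $2$. The radical of its commutator form is $\gp{\bar\tau}$, so $\tau$ is central in it and $T/W\cong Q_8$. As $S$ is generated by involutions, $\tau^2\equiv f$, and $S/W$ is the central product $Q_8\circ\Z_4$. Its noncentral involutions lie over the vectors $\bar\tau+u$ with $0\ne u\in U$. Therefore $x\in T\setminus\Phi$ and $x^2\equiv f$ modulo $W$. This excludes $n=4$. The elements $x^2,y^2,z^2$ are distinct and lie in $fW$, so they generate $\Phi$.

Returning to $S$ itself, $T$ is thus 2-generated, and Lemma \ref{core}(2)(b) applies to it. Let $f=\tau^2$, which generates $C_T(c)$. A reflection has the form $t=\tau u$ with $u\in T\setminus\Phi$. So $\tau$ acts as $-1$ on $T/T'=R_s$, and the elements of $t\Phi$ are conjugate modulo $T'$.

The planes $\bar A$ and $\bar A^c$ share a vector outside $U$. So we can choose reflections $t\in N_v$ and $t'\in N_{v'}$ with $t'\in tT'$. As $M$ is balanced, $t'\notin tM$, and so $t'\in tfM$. The group $M$ is elementary and central in $S$, so
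\[
1=t'^2=[t,f]=[u,f].
\]
The map $g\mapsto[g,f]$ from $T/\Phi\cong U$ onto $M$ commutes with $c$, so $M=1$. Thus $G/\gp f=F_1(r)$. Also $G/[\Phi,c]$ is $\SL(2,3)\circ\Z_4$, and $G$ is the fibre product of these two groups over $F_1(2)$. Every automorphism of $F_1(2)$ lifts to $\SL(2,3)\circ\Z_4$, so $G$ is unique. Again $A$ is a lift of $\gp{x,\rho_2}$.

In both nonexceptional cases, $\gp{x,\rho_2}$ has four lifts, obtained by multiplying lifts of the two generators by powers of $f$. Changing the lift of $\rho_2$ is effected by an automorphism of $G$. In $F_1(r)$, the reflection $\rho_2x$ is conjugate, within the kernel on parts, to $\rho_2^c$ or $\rho_2^{c^2}$. So one of the two lifts of $x$ gives a nontrivial arc stabilizer. Hence there is at most one admissible pair of each rank. By Step (1), these are $F_1(r)^{(1)}$ and $F_1(r)^{(2)}$.

\step{(5) Type VIII.}
Here $G^\circ$ has type VII. Suppose that it is exceptional. Write $G_v=\gp{t_1,\theta}$ with reflections $t_1\in N$ and $\theta\notin N$, and put $t_2=t_1^\theta$. For an involution $b$ reversing an edge at $v$, the element $c=\theta b$ is inverted by $\theta$. It has order $3$, since it lies in $G^\circ\setminus S$ and $C_S(c)=1$. As $S$ is generated by the $c$-conjugates of $t_1,t_2$, the triple $(t_1,\theta,b)$ is unique up to isomorphism. The automorphism $\theta$ exists because $(S,c^{-1},t_2,t_1)\cong(S,c,t_1,t_2)$.

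Now let $G^\circ=F_1(r)^{(j)}$. The group $\gp f$ is the centralizer of $G^\circ$ in the normal closure of $X_v$, so $f$ is central in $G$. The argument for type VI in Step (2) gives $G/\gp f=F(r)$, with $G_v$ a lift of $\gp{\rho_1,\rho_2}$. Thus $\rho_1$, $\rho_2$ and the conjugate $\rho_0$ of $\rho_1$ lift to involutions. The lifts of $\rho_0$ and $\rho_2$ do not commute, since arc stabilizers are trivial. We choose the lift of $\rho_0$ so that $(\rho_0\rho_1)^3=1$.

The preimage of $jR_r$ is $W\times\gp f$, where $W$ is its commutator with $c$. The group $W$ is normal in $G$, and $x^j\equiv f$ modulo $W$. So $G/W$ satisfies the presentation of $\widehat F(j)$, and $G=F(r)^{(j)}$. The four lifts of $\gp{\rho_1,\rho_2}$ are equivalent under automorphisms.

\step{(6) Arbitrary $n$.}
Let $k=n/n_2>1$. By Lemma \ref{act}, $K\cong\Z_k^2$, and reflections in $N$ invert it. So $N/K$ has a $c$-invariant homomorphism onto $\{\pm1\}$, which rules out the exceptional groups. By the Frattini argument, $G=K\rtimes G_2$, where $G_2$ is the normalizer of a Sylow 2-subgroup of $N$. We may assume that $G_v=(K\cap X_v)\rtimes(G_2)_v$.

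The pair $(G_2,(G_2)_v)$ is given by Steps (2)--(5), or is $F_1(1)$ or $F(1)$ if $n$ is odd. By \eqref{lam}, $K=R_k$ with $K\cap X_v=\Z_k$, and an element $c\in G_2$ of order $3$ acts as $\lambda\omega$. The choice between $c$ and $c^{-1}$ is immaterial, because each pair of type V or VII for $n_2$ extends to one of type VI or VIII. In types VI and VIII, a generator of $(G_2)_v^+$ fixes $1\in R_k$ and inverts the action of $c$. So $\lambda=1$, and this generator acts as $\xi\mapsto\bar\xi$. Thus $G$ is determined by $G_2$ and $\lambda$, and the listed groups realize every possibility.

\step{(7) Determination of the weights.}
The groups of type V with a chosen cyclic order of the parts correspond to the $\nu_3$ values of $\lambda$. The complements to $R_n$ in $F_\lambda(n)$ are conjugate. So an element of $\Aut^*$ preserving the cyclic order is a scalar $u\in\Z_n^*$ followed by a translation $\gamma$. It preserves $G_v$ exactly when $2\gamma\equiv(u-1)\omega$ modulo $\Z_n$, up to sign. There are $n\phi(2n)$ such maps. Hence
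\[
W_{\rm V}=\frac{\nu_3}2\cdot\frac{\phi(2n)\cdot2n}{n\phi(2n)}=\nu_3 .
\]
The groups $F(n)$ and $F_1(n)$ preserve the same $\phi(2n)$ embeddings, so they have the same normalizer. Thus $|\Aut^*(F(n))|=2n\phi(2n)$ and $W_{\rm VI}=2$.

For $G=H^{(j)}$, every element of $\Aut^*(G)$ fixes $f$, by the description of $\gp f$ in Step (5). The map $\Aut^*(G)\to\Aut^*(H)$ is injective, since a homomorphism $G\to\gp f$ that is trivial on $G_v$ is trivial. Each element of $\Aut^*(H)$ induces an inner automorphism of $F(j)$, so it lifts to $G$. All admissible lifts of $H_v$ are equivalent under automorphisms trivial on $H$. So the map is also surjective. For each $j$, types VII and VIII therefore have total weights
\[
\frac{\nu_3}2\cdot\frac{4r^2\phi(r)\cdot2r}{r\phi(2r)}=\frac{\nu_3n^2}2
\qquad\text{and}\qquad
\frac{n\phi(n)\cdot2n}{2r\phi(2r)}=2n .
\]
In the exceptional groups, $\Aut^*(G)$ is regular on the $2n^2r\phi(r)$ triples $(t_1,t_2,c)$, respectively on the $n^2\phi(n)$ triples $(t_1,\theta,b)$. The weights are $1$ and $2$.
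\end{proof}

\section{Proof of Theorem \ref{main}}

The automorphism group of an edge-transitive embedding is admissible. By Proposition \ref{red} and Theorems \ref{t41}, \ref{t42}, \ref{t52}, \ref{t53} and \ref{t54}, the admissible groups are those listed. Lemma \ref{local} gives their embeddings, and Lemma \ref{count4} counts these for $m\ge4$.

Let $m=3$. To use \eqref{mass}, we determine the proper admissible subgroups of the full group $G$ of a map. There are none in types I, III and VII.

In types II, IV, V and VI, every reflection in $N$ fixes a neighbour. So by \eqref{inv}, an edge-regular subgroup has vertex stabilizer $X_v$. It is then the preimage of the unique subgroup of order $3$ in $G/X_vX_{v'}$, and it has type I. In type VI there are also the three subgroups of index two, of types II, IV and V.

In type VIII, a subgroup of index two is determined by its vertex stabilizer. By \eqref{inv}, this stabilizer is $N_v$ or $G_v^+$ if the subgroup is admissible. The first case gives $G^\circ$, of type VII. The second occurs exactly when $G$ is not exceptional, and gives the preimage of $B_0(r)$, of type III.

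Let $W'=2\chi$ be the weight of the exceptional group of type VIII. By \eqref{mass}, every edge-transitive map now contributes exactly $1$ to
\[
W_{\rm I}+W_{\rm III}+W_{\rm VII}+\tfrac12\,(W_{\rm II}+W_{\rm IV}+W_{\rm V}+W').
\]
Every arc-transitive map contributes exactly $1$ to $W_{\rm II}+W_{\rm IV}+W_{\rm VIII}$, and other maps contribute $0$ to this sum. Substituting the weights from Theorems \ref{t52}, \ref{t53} and \ref{t54} gives the first row of Table 2. \qed

\end{document}
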